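\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Domain walls in thin films with fourfold anisotropy:\\ a short proof of existence and structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Lund and Muratov on $90^\circ$ and $180^\circ$ domain walls in ultrathin ferromagnetic films with two in-plane easy axes. One argument treats both walls, and it makes no use of symmetric decreasing rearrangement. Compactness for the $180^\circ$ wall comes from an elementary logarithmic inequality, symmetry and monotonicity from a reflection identity, and uniqueness of the $90^\circ$ wall from the triangle inequality in the plane.
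\end{abstract}

\noindent\emph{Keywords}: N\'eel walls, fourfold anisotropy, nonlocal energies, polarization

\section{Introduction}

The magnetization of a ferromagnetic film tends to break up into \emph{domains}, where it is almost constant, and \emph{domain walls}, across which it turns rapidly \cite{HS}. If the film is thin enough, the rotation takes place in its plane and one speaks of a \emph{N\'eel wall}. Such a wall generates a stray field, so its profile is governed by a nonlocal variational problem.

For films with one easy axis, \textsc{Melcher} \cite{Mel} proved symmetry and monotonicity of the optimal profile, and \textsc{Capella, Melcher and Otto} \cite{CMO} studied its uniqueness and stability. \textsc{Chermisi and Muratov} \cite{CM} gave a detailed treatment that allows for an applied field. Walls of higher winding number were constructed by \textsc{Ignat and Moser} \cite{IM}, using concentration-compactness.

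Films with two orthogonal easy axes, called \emph{fourfold} films, were treated by \textsc{Lund and Muratov} \cite{LM}. They proved that $90^\circ$ and $180^\circ$ walls exist and are smooth, symmetric and strictly monotone, and that the $90^\circ$ wall is unique. We are not aware of a later proof of these results. Their argument follows \cite{CM} and rests on the rearrangement inequalities for the $\dot H^1$ and $\dot H^{1/2}$ seminorms. Rearrangement is needed there already for existence, since the estimate that keeps a $180^\circ$ wall from splitting in two applies to symmetric monotone profiles. To pass from one minimizer to all of them by that route, one also needs the equality case of the $\dot H^{1/2}$ inequality.

In this article we replace that machinery by three short computations.
\begin{itemize}
\item A logarithmic inequality (lemma \ref{log}) prevents splitting for arbitrary profiles, so existence follows from the direct method alone. It is a one-dimensional relative of an estimate for sets due to \textsc{Savin and Valdinoci} \cite[Theorem 1.6]{SV}. That the logarithmic divergence of the stray field energy holds the wall together is the idea of \cite{LM}.
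\item One identity (lemma \ref{reflect}) shows that every minimizer is symmetric and monotone. It compares the minimizer with its \emph{polarization}, a classical device \cite{BS,BWW}. Locating the centre by halving an integral is familiar from the work of \textsc{Lopes} \cite{Lop}.
\item Uniqueness follows by averaging the squares of the components of the magnetization. This is the convexity principle of \textsc{Benguria, Brezis and Lieb} \cite{BBL}; see also \cite{BF}.
\end{itemize}
From \cite{CM,LM} we keep the folding of the angle, the bootstrap for smoothness, and the sign computation that makes monotonicity strict. Each is proved below in a few lines.

\subsection{The one-dimensional wall energy}

Let $\Lambda=(-\mathrm{d}^2/\mathrm{d}x^2)^{1/2}$ be the operator with Fourier symbol $|\xi|$. It annihilates constants, commutes with differentiation, and maps $H^{k+1}(\R)$ to $H^k(\R)$. We use the standard formulas (see \cite[\S3]{DPV})
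\begin{equation}\label{standard}
[u]^2:=\iint_{\R^2}\frac{(u(x)-u(y))^2}{(x-y)^2}\dd x\dd y=2\pi\int_\R u\,\Lambda u\dd x,
\qquad
\Lambda v(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{v(x)-v(y)}{(x-y)^2}\dd y,
\end{equation}
valid for $u\in H^1(\R)$ and $v\in\bigcap_k H^k(\R)$.

In the model of \cite{LM}, a wall of orientation $\beta$ is described by the magnetization angle $\theta:\R\to\R$. Its energy per unit length is
\begin{equation}\label{energy}
\mathcal E_\beta(\theta)=\frac12\int_\R\Big(|\theta'|^2+\frac14\sin^22\theta\Big)\dd x+\frac{\nu}{8\pi}\,[\sin(\theta-\beta)]^2,
\end{equation}
where $\nu>0$ is a rescaled film thickness and the last bracket is the seminorm from \eqref{standard}. The Euler--Lagrange equation is
\begin{equation}\label{EL}
-\theta''+\frac14\sin4\theta+\frac\nu2\cos(\theta-\beta)\,\Lambda\sin(\theta-\beta)=0.
\end{equation}
Walls of angle $\alpha$ are sought in the class
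\[
\A_\alpha=\{\theta\in H^1_{\rm loc}(\R):\ \theta-\alpha\in H^1(-\infty,0),\ \theta\in H^1(0,\infty)\}.
\]
We take all functions to be continuous. Every $\theta\in\A_\alpha$ satisfies $\theta(-\infty)=\alpha$ and $\theta(+\infty)=0$.

\section{Main results}

The following are theorems 1 and 2 of \cite{LM}.

\begin{thm}[$90^\circ$ walls]\label{T90}
Let $\nu>0$ and $\beta=-\pi/4$. Then $\mathcal E_\beta$ attains its minimum over $\A_{\pi/2}$, and any two minimizers are translates of one another. Each minimizer $\theta$ is smooth, solves \eqref{EL}, and has $\theta'<0$ everywhere. Its range is $(0,\pi/2)$, with $\theta(-\infty)=\pi/2$ and $\theta(+\infty)=0$. If $\theta(0)=\pi/4$, then $\theta(x)+\theta(-x)=\pi/2$ for all $x$.
\end{thm}

\begin{thm}[$180^\circ$ walls]\label{T180}
Let $\nu>0$ and $\beta=0$. Then $\mathcal E_\beta$ attains its minimum over $\A_\pi$. Each minimizer $\theta$ is smooth, solves \eqref{EL}, and has $\theta'<0$ everywhere. Its range is $(0,\pi)$, with $\theta(-\infty)=\pi$ and $\theta(+\infty)=0$. If $\theta(0)=\pi/2$, then $\theta(x)+\theta(-x)=\pi$ for all $x$.
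\end{thm}

As in \cite{LM}, theorem \ref{T180} makes no claim of uniqueness. Its conclusions hold for every minimizer. We prove both theorems in \S3 and close with some comments in \S4.

\section{Proofs of main results}

We first put the two problems in a common form. Let $\gamma=\pi/4$ for theorem \ref{T90} and $\gamma=\pi/2$ for theorem \ref{T180}, so that $\beta=\gamma-\pi/2$, and set $\varphi=\gamma-\theta$. Then $\sin(\theta-\beta)=\cos\varphi$, and the energy becomes
\[
E(\varphi)=\int_\R\Big(\frac12|\varphi'|^2+W(\varphi)\Big)\dd x+\frac{\nu}{8\pi}[\cos\varphi]^2,
\qquad W(\varphi)=\frac18\sin^2(2\gamma-2\varphi).
\]
In both cases $W$ is even and $2\pi$-periodic, and $W(\pm\gamma)=W'(\pm\gamma)=0$. The admissible class becomes $\A=\gamma-\A_{2\gamma}$, whose members tend to $\pm\gamma$ at $\pm\infty$. Equation \eqref{EL} becomes
\begin{equation}\label{ELphi}
\varphi''=W'(\varphi)-\frac\nu2\sin\varphi\;\Lambda\cos\varphi .
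\end{equation}
We must show that a minimizer exists, and that each minimizer is a smooth solution of \eqref{ELphi} which has $\varphi'>0$ and is odd after a translation. The statements about the range and the symmetry of $\theta$ follow from this. For $\gamma=\pi/4$ we must also show uniqueness.

We shall use the class of folded profiles and a positive kernel:
\[
\B=\{f\in\gamma+H^1(\R):\ 0\le f\le\gamma,\ f\text{ has a zero}\},
\qquad
K(s,t)=\frac1{(s-t)^2}-\frac1{(s+t)^2}\quad(s,t>0).
\]
By \eqref{standard}, $E$ is finite on $\A$ and on $\B$.

\subsection{$90^\circ$ walls: Proof of theorem \ref{T90}}

Everything in this subsection applies to both values of $\gamma$, except the proof of lemma \ref{coerc} and step 4.

\begin{lemma}[Folding]\label{fold}
The infima of $E$ over $\A$ and $\B$ agree, and if one is attained then so is the other. If $\varphi$ minimizes $E$ over $\A$, then $|\varphi|$ belongs to $\B$ and minimizes $E$ there.
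\end{lemma}

\begin{proof}
If $f\in\B$ vanishes at $x_0$, then $\sgn(x-x_0)f$ lies in $\A$ and has the same energy as $f$.

Conversely, let $\varphi\in\A$ and put $f=\min\{\gamma,\dist(\varphi,2\pi\mathbb Z)\}$. Since $\varphi$ has a zero, $f\in\B$. Moreover,
\[
|f'|\le|\varphi'|,\qquad W(f)\le W(\varphi),\qquad \cos f=\max\{\cos\varphi,\cos\gamma\},
\]
so none of the three terms of the energy increases. If $|\varphi|>\gamma$ somewhere, then $\varphi$ is nonconstant on an interval where $\gamma<|\varphi|<\pi$. There $f$ is constant, and hence $E(f)<E(\varphi)$. For a minimizer we therefore have $|\varphi|\le\gamma$ and $f=|\varphi|$.
\end{proof}

\begin{lemma}[Coercivity]\label{coerc}
For $f\in\B$, the norm $\|\gamma-f\|_{L^2}$ is bounded in terms of $E(f)$ and $\nu$.
\end{lemma}

\begin{proof}
For $\gamma=\pi/4$, the inequality $\sin z\ge 2z/\pi$ on $[0,\pi/2]$ gives $W(f)\ge2(\gamma-f)^2/\pi^2$. The case $\gamma=\pi/2$ is proved in \S\ref{S180}.
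\end{proof}

\begin{lemma}[Reflection]\label{reflect}
If $f$ minimizes $E$ over $\B$, then some translate of $f$ is even and non-decreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Fix $a\in\R$, and for $t\ge0$ define
\[
g(a-t)=\min\{f(a-t),f(a+t)\},\qquad g(a+t)=\max\{f(a-t),f(a+t)\}.
\]
Then $g\in\B$, and $g$ and $f$ have the same values of $\int|f'|^2$ and $\int W(f)$. Write $\cos f(a\mp t)=p(t)\pm w(t)$, so that $\cos g(a\mp t)=p(t)\pm|w(t)|$. Adding up the four quadrants around $(a,a)$ gives
\begin{align*}
[\cos f]^2=2\iint_{s,t>0}\bigg(&\frac{(p(s)-p(t))^2+(w(s)-w(t))^2}{(s-t)^2}\\
&+\frac{(p(s)-p(t))^2+(w(s)+w(t))^2}{(s+t)^2}\bigg)\dd s\dd t .
\end{align*}
The same formula with $|w|$ in place of $w$ gives $[\cos g]^2$. Subtracting, we find
\[
E(f)-E(g)=\frac{\nu}{2\pi}\iint_{s,t>0}K(s,t)\big(|w(s)w(t)|-w(s)w(t)\big)\dd s\dd t .
\]
The left side is at most zero and $K>0$, so $w$ does not change sign. Thus, for each $a$, the difference $f(a-t)-f(a+t)$ does not change sign on $t>0$.

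Now put $\rho=\gamma-f\ge0$, and translate so that $\int_{-\infty}^0\rho^2=\int_0^\infty\rho^2$. For $a\ge0$,
\[
\int_0^\infty\big(\rho(a-t)^2-\rho(a+t)^2\big)\dd t=2\int_0^a\rho^2\dd x\ge0 .
\]
The integrand on the left does not change sign. It is therefore nonnegative, and it vanishes identically when $a=0$. The latter says that $f$ is even. The former, with $a=(x+y)/2$ and $t=(y-x)/2$, says that $f(x)\le f(y)$ for $0\le x<y$.
\end{proof}

With these lemmas the theorem follows in four steps.

\medskip
\emph{Step 1: Existence.} Let $f_n$ be a minimizing sequence in $\B$, translated so that $f_n(0)=0$. By lemma \ref{coerc}, $\gamma-f_n$ is bounded in $H^1(\R)$. Along a subsequence it converges weakly in $H^1(\R)$ and locally uniformly to some $\gamma-f$. Then $f(0)=0$ and $f\in\B$. Weak lower semicontinuity for the first term of $E$, and Fatou's lemma for the other two, give $E(f)\le\liminf E(f_n)$. By lemma \ref{fold}, $E$ has a minimizer over $\A$.

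\medskip
\emph{Step 2: Regularity.} Let $\varphi$ be any minimizer over $\A$. Compactly supported variations show that \eqref{ELphi} holds weakly. Suppose that $\varphi'\in H^k(\R)$, as is the case for $k=0$. Then $\varphi$ and its first $k$ derivatives are bounded, and $W'(\varphi)$ and $\cos\varphi-\cos\gamma$ belong to $H^{k+1}(\R)$. So the right side of \eqref{ELphi} is in $H^k(\R)$, whence $\varphi'\in H^{k+1}(\R)$. By induction, $\varphi$ is a smooth solution and $\varphi'\in\bigcap_kH^k(\R)$.

\medskip
\emph{Step 3: Symmetry and strict monotonicity.} By lemmas \ref{fold} and \ref{reflect}, after a translation $|\varphi|$ is even, vanishes at $0$, and is non-decreasing on $[0,\infty)$. Since $\varphi(\pm\infty)=\pm\gamma$, continuity gives $\varphi=\sgn(x)|\varphi|$. So $\varphi$ is odd and non-decreasing.

Suppose that $\varphi'(x_0)=0$ for some $x_0$, which we may take to be nonnegative. Since $W'(0)=0$ and $\Lambda\cos\varphi$ is bounded, \eqref{ELphi} gives $|\varphi''|\le C|\varphi|$. If also $\varphi(x_0)=0$, Gronwall's inequality would force $\varphi\equiv0$. Hence $x_0>0$ and $\sin\varphi(x_0)>0$.

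The function $v=-(\cos\varphi)'=\varphi'\sin\varphi$ is odd, nonnegative on $(0,\infty)$ and not identically zero. In particular it vanishes to second order at $x_0$. Differentiating \eqref{ELphi} at $x_0$ and using \eqref{standard}, we obtain
\[
\varphi'''(x_0)=\frac\nu2\sin\varphi(x_0)\,\Lambda v(x_0)
=-\frac{\nu}{2\pi}\sin\varphi(x_0)\int_0^\infty K(x_0,y)\,v(y)\dd y<0 .
\]
This is impossible, because $\varphi'$ has a minimum at $x_0$. Thus $\varphi'>0$ on $\R$.

\medskip
\emph{Step 4: Uniqueness for $\gamma=\pi/4$.} Let $\varphi_1,\varphi_2$ be odd minimizers and put $f_i=|\varphi_i|$. Define $f:\R\to[0,\pi/4]$ by
\[
\sin^2f=\tfrac12(\sin^2f_1+\sin^2f_2).
\]
Then $f$ lies between $f_1$ and $f_2$, and $f(0)=0$. Also $f\in H^1_{\rm loc}(\R)$, since $\arcsin$ is Lipschitz on $[0,1/\sqrt2]$. For both $F=\sin$ and $F=\cos$, the number $\sqrt2\,F(f)$ is the length of the vector $(F(f_1),F(f_2))$. The triangle inequality in $\R^2$ therefore gives
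\[
|F(f(x))-F(f(y))|^2\le\frac12\sum_{i=1}^2|F(f_i(x))-F(f_i(y))|^2 .
\]
For $F=\cos$ this bounds the nonlocal term. Adding the two inequalities, dividing by $(x-y)^2$ and letting $y\to x$ gives $|f'|^2\le\frac12(|f_1'|^2+|f_2'|^2)$ almost everywhere. In particular $f\in\B$. Finally, $W(f)=\frac18\cos^22f$ and $\cos2f=\frac12(\cos2f_1+\cos2f_2)$. Altogether,
\[
E(f)\le\frac{E(f_1)+E(f_2)}2-\frac1{32}\int_\R(\cos2f_1-\cos2f_2)^2\dd x .
\]
By lemma \ref{fold}, $f_1$ and $f_2$ minimize $E$ over $\B$, so the integral vanishes. Hence $f_1=f_2$, and $\varphi_1=\varphi_2$ by step 3. This proves theorem \ref{T90}. \qed

\subsection{$180^\circ$ walls: Proof of theorem \ref{T180}}\label{S180}

In view of steps 1--3, it remains only to prove lemma \ref{coerc} for $\gamma=\pi/2$. Now $W(0)=0$, so the local terms allow $f$ to stay near $0$ on an arbitrarily large set. The next inequality shows that the nonlocal term does not.

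\begin{lemma}[Logarithmic inequality]\label{log}
For every integrable $\sigma:\R\to[0,1]$,
\[
\ln\Big(1+\int_\R\sigma\dd x\Big)\le\int_\R\sigma(1-\sigma)\dd x+\frac14[\sigma]^2 .
\]
\end{lemma}

\begin{proof}
Let $m(x)=\int_x^\infty\sigma$. The function $h\mapsto\sigma(x+h)$ on $(0,\infty)$ has values in $[0,1]$ and integral $m(x)$. Among all such functions, the indicator of $(0,m(x))$ has the largest integral against the decreasing weight $(1+h)^{-2}$. Hence
\[
\int_0^\infty\frac{1-\sigma(x+h)}{(1+h)^2}\dd h\ge\int_{m(x)}^\infty\frac{\dd h}{(1+h)^2}=\frac1{1+m(x)} .
\]
Multiplying by $\sigma(x)=-m'(x)$ and integrating over $\R$, we get
\[
\ln\Big(1+\int_\R\sigma\dd x\Big)\le\int_0^\infty\frac1{(1+h)^2}\int_\R\sigma(x)\big(1-\sigma(x+h)\big)\dd x\dd h .
\]
The inner integral equals $\int_\R\sigma(1-\sigma)\dd x+\frac12\int_\R(\sigma(x+h)-\sigma(x))^2\dd x$, as one sees by expanding the square. For the first term use $\int_0^\infty(1+h)^{-2}\dd h=1$, and for the second use $(1+h)^{-2}\le h^{-2}$.
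\end{proof}

Given $f\in\B$, apply lemma \ref{log} to $\sigma=\cos^2f=\sin^2(\gamma-f)$. We have
\[
\frac4{\pi^2}(\gamma-f)^2\le\sigma\le(\gamma-f)^2,\qquad \sigma(1-\sigma)=2W(f),\qquad[\sigma]\le2[\cos f],
\]
and therefore
\[
\ln\Big(1+\frac4{\pi^2}\|\gamma-f\|_{L^2}^2\Big)\le2\int_\R W(f)\dd x+[\cos f]^2\le\max\Big\{2,\frac{8\pi}\nu\Big\}\,E(f).
\]
This proves lemma \ref{coerc} for $\gamma=\pi/2$, and with it theorem \ref{T180}. \qed

\section{Conclusions and further work}

We have proved both theorems of \cite{LM} using only the formulas \eqref{standard} and basic facts about Sobolev functions on the line. Existence and shape are obtained independently: the first needs only coercivity, and the second only the positivity of $K$. Uniqueness of the $180^\circ$ wall, posed as a question in \cite{LM}, is not settled here. Step 4 does not extend to it, because for $\gamma=\pi/2$ the potential $W(f)=\frac12\sin^2f\,(1-\sin^2f)$ is concave in $\sin^2f$.

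\end{document}
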